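\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\def\m{{\mathfrak m}}
\def\To{\longrightarrow}
\def\sk{\par\smallskip} \def\ms{\par\medskip}

\begin{document}
\title{A short proof of Trung's criterion for mixed multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Let $R=\bigoplus_{u,v\ge 0}R_{(u,v)}$ be a bigraded algebra over an artinian local ring $R_{(0,0)}$, and suppose that it is standard, that is, finitely generated in degrees $(1,0)$ and $(0,1)$. By van der Waerden [W] and Bhattacharya [B], the length of $R_{(u,v)}$ agrees with a polynomial $P_R(u,v)$ for $u,v\gg 0$. If $P_R$ has degree $r$, the {\it mixed multiplicities} $e_{ij}(R)$ are defined by
$$P_R(u,v)=\sum_{i+j=r}\frac{e_{ij}(R)}{i!\,j!}\,u^iv^j+\text{terms of lower degree}.$$

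Now let $(A,\m)$ be a noetherian local ring, $I$ an $\m$-primary ideal and $J$ a proper ideal. They give rise to two standard bigraded algebras
$$R(I|J)=\bigoplus_{u,v\ge0}I^vJ^u/I^{v+1}J^u,\qquad R(J|I)=\bigoplus_{u,v\ge0}I^vJ^u/I^vJ^{u+1}.$$
The first has an artinian base ring, and its mixed multiplicity of index $(i,r-i)$ is denoted by $e_i(I|J)$. For $\m$-primary $J$, Risler and Teissier [Te] identified these numbers with Samuel multiplicities. For other ideals, a case studied by Katz and Verma [KV], some of them can be zero. The main theorem of Trung's paper [Tr, Theorem 3.4] decides which ones are positive and computes them. Our aim is a short proof of that theorem, in the following form. As usual, $Q:J^\infty=\bigcup_n(Q:J^n)$.\ms

\noindent{\bf Theorem \ref{main}.} {\em Suppose that $J$ is not nilpotent, and let $0\le i<d:=\dim A/(0:J^\infty)$. Let $Q$ be generated by $a_1,\ldots,a_i\in J$ whose classes in $J/J^2$ are a filter-regular sequence of $R(J|I)$. Then
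$$e_i(I|J)=\begin{cases}e(I,A/(Q:J^\infty))>0&\text{if }\dim A/(Q:J^\infty)=d-i,\\ 0&\text{otherwise.}\end{cases}$$}\sk

Trung also requires the sequence to be filter-regular in $R(I|J)$, and $i$ to be less than the analytic spread $s(J)$. The second requirement is not needed. The first turns out to follow from the hypothesis on $R(J|I)$, an implication for which we know no earlier reference.\sk

The difficulty in the theorem is to pass from $R(I|J)$ modulo the sequence to the corresponding algebra of $A/Q$. Both the original argument [Tr, Lemma 3.3] and its simplification by Trung and Verma [TV, Lemma 1.3] do this one element at a time. They prove
$$(a_1)\cap I^vJ^u=a_1I^vJ^{u-1}\qquad(u,v\gg0)$$
by the multigraded Artin--Rees lemma and iterated colon identities in each exponent. They then transfer the hypothesis to the algebras of $A/(a_1)$ and apply induction. Viet [Vi, Theorem 3.4] had obtained a criterion of the same shape for (FC)-sequences, whose definition includes such an intersection formula. To deduce Trung's theorem from his, one still has to prove that formula; see [DV, Proposition 6] and [DMT, Remarks 3.5 and 3.8]. For $I=\m$ and general elements, Cid-Ruiz, Polini and Ulrich recover Trung's formula from their study of polar schemes [CPU, Remark 5.13].\sk

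We replace the Artin--Rees argument, the colon identities and the induction by one observation, which treats the whole sequence at once. In the Rees algebra $B=A[Jt,Iw]$, localized at a relevant prime, $J$ is generated by a non-zerodivisor $g$. The hypothesis says that $g,a_1t,\ldots,a_it$ is a regular sequence there. Moving $g$ to the end shows that the quotient by $a_1t,\ldots,a_it$ has no $g$-torsion, and so it is already the localized Rees algebra of $A/(Q:J^\infty)$.\sk

This idea has several antecedents. Permuting a regular sequence in an extended Rees algebra is a familiar way to handle regular sequences of initial forms, as in the theorem of Valabrega and Valla [VV]. Bondil [Bo] interpreted superficial elements on the blow-up. Cutting blow-ups by general sections is basic to the theory of polar multiplicities [KT], [GG], [CC]. What we add is the use of the permutation in $B$ for an arbitrary filter-regular sequence (Proposition \ref{key}). The other two steps, Lemmas \ref{difference} and \ref{leading}, are known and are proved here for completeness.\sk

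There are three sections. Section 1 fixes the terminology and lists the textbook facts that we use. Section 2 gives a direct proof of Trung's companion criterion for bigraded algebras [Tr, Theorem 2.4]. Section 3 proves the main theorem and does not depend on Section 2. No assumption is made on residue fields.

\section{Differences of the Hilbert polynomial}

Besides the existence of $P_R$, we use elementary dimension and multiplicity theory [M, \S\S13--14], and in particular the following facts on a noetherian local ring $(A,\m)$.
\begin{itemize}
\item[(a)] Any permutation of a regular sequence in $\m$ is regular [M, Corollary to Theorem 16.3].
\item[(b)] If $L$ is an ideal with $\dim A/L<\dim A$, then the module $L$ has the same dimension as $A$, and $e(I,L)=e(I,A)$ for every $\m$-primary ideal $I$. This is additivity of multiplicity [M, Theorem 14.6].
\item[(c)] For a proper ideal $L$, the ring $F(L)=\bigoplus_nL^n/\m L^n$ has dimension $s(L)\le\dim A$. Indeed, it is a quotient of $\bigoplus_nL^n/L^{n+1}$, whose dimension is $\dim A$ [M, Theorem 15.7].
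\end{itemize}

Let $S$ be a standard bigraded algebra over a noetherian ring. Write $S_{(1)}$ and $S_{++}$ for the ideals generated by $S_{(1,0)}$ and $S_{(1,1)}$. A prime of $S$ is {\it relevant} if it does not contain $S_{++}$. Homogeneous elements $z_1,\ldots,z_n$ form a {\it filter-regular sequence} if no $z_k$ lies in a relevant associated prime of $S/(z_1,\ldots,z_{k-1})$. Since associated primes localize, this is equivalent to:
\begin{equation}\label{local}
z_k\text{ acts injectively on }S_\wp/(z_1,\ldots,z_{k-1})\text{ for all $k$ and all relevant }\wp.
\end{equation}

Put $\Delta_uP(u,v)=P(u,v)-P(u-1,v)$, and define $\Delta_v$ likewise.

\begin{Lemma}\label{difference}
{\rm (i)} Let $N$ be a finitely generated bigraded $S$-module with $N_\wp=0$ for all relevant $\wp$. Then $N_{(u,v)}=0$ for $u,v\gg0$.\par
{\rm (ii)} Let $S_{(0,0)}$ be artinian local, and let $Z$ be generated by a filter-regular sequence with $i$ members of degree $(1,0)$ and $j$ members of degree $(0,1)$. Then $P_{S/Z}=\Delta_u^i\Delta_v^jP_S$.
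\end{Lemma}

\begin{proof}
(i) Some power $S_{++}^n$ kills $N$, and $N_{(u,v)}=S_{(n,n)}N_{(u-n,v-n)}$ for $u,v\gg0$.\par
(ii) By \eqref{local} and (i), each member acts injectively in large degrees modulo its predecessors. Factoring it out therefore applies $\Delta_u$ or $\Delta_v$ to the Hilbert polynomial.
\end{proof}

Differences isolate the mixed multiplicities. If $i+j=\deg P_R$, then by definition
\begin{equation}\label{coefficient}
\deg\Delta_u^iP_R\le j,\quad\text{and the coefficient of $v^j$ in $\Delta_u^iP_R$ is }e_{ij}(R)/j!.
\end{equation}

\section{Mixed multiplicities of bigraded algebras}

In this section all algebras are standard bigraded over an artinian local ring, and $e(S)$ is the multiplicity of $S$ in the total grading. The facts in the next lemma are due to Katz, Mandal and Verma [KMV] and Trung [Tr, Section 1]. We derive them directly from the absence of torsion.

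\begin{Lemma}\label{torsionfree}
Suppose that $S\ne0$ and $0:S_{++}=0$. Then $P_S\neq0$,
$$\dim S=\deg P_S+2\quad\text{and}\quad\dim S/S_{(1)}=\deg_vP_S+1.$$
If $P_S$ is constant, its value is $e(S)$.
\end{Lemma}

\begin{proof}
Choose $c$ with $\ell(S_{(u,v)})=P_S(u,v)$ for $u,v\ge c$, and let $S_{(c,c)}$ be generated by $m$ elements. Multiplication by these embeds $S_{(u,v)}$ in $S_{(u+c,v+c)}^{\oplus m}$. Hence
$$\ell(S_{(u,v)})\le mP_S(u+c,v+c)\quad\text{for all }u,v\ge0.$$
In particular $P_S\ne0$. Let $p$ be its degree and $H$ its form of degree $p$. In the sum below, at most $2c$ terms have $u<c$ or $v<c$, and each of these is $O(n^p)$. Thus
$$\sum_{u+v=n}\ell(S_{(u,v)})=n^{p+1}\int_0^1H(\tau,1-\tau)\,d\tau+O(n^p).$$
The integral is positive, because $H$ is nonzero and is non-negative on the first quadrant. This gives $\dim S=p+2$, and $e(S)=P_S$ when $p=0$.

For fixed $u$, the module $\bigoplus_vS_{(u,v)}$ is finite over $\bigoplus_vS_{(0,v)}\cong S/S_{(1)}$. It is faithful, since an element which kills it kills $S_{++}^u$. So for every $u\ge c$ its Hilbert polynomial $P_S(u,\cdot)$ has degree $\dim S/S_{(1)}-1$.
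\end{proof}

\begin{Theorem}\label{algebras}
Let $i,j\ge0$ with $i+j=\dim R/(0:R_{++}^\infty)-2$, and let $X$ be generated by a filter-regular sequence $x_1,\ldots,x_i\in R_{(1,0)}$. Then $e_{ij}(R)$ is positive exactly when
$$\dim R/((X:R_{++}^\infty)+R_{(1)})=j+1.$$
If this holds, and $Z$ is generated by a filter-regular sequence $x_1,\ldots,x_i,y_1,\ldots,y_j$ with all $y_k\in R_{(0,1)}$, then $e_{ij}(R)=e(R/(Z:R_{++}^\infty))$.
\end{Theorem}

\begin{proof}
By Lemma \ref{difference}(i), saturating with respect to $R_{++}$ leaves Hilbert polynomials unchanged. So $\deg P_R=i+j$ by Lemma \ref{torsionfree}, and $S=R/(X:R_{++}^\infty)$ has $P_S=\Delta_u^iP_R$. Since $P_S(u,v)\ge0$ for $u,v\gg0$, it follows from \eqref{coefficient} that $e_{ij}(R)>0$ if and only if $\deg_vP_S=j$. By Lemma \ref{torsionfree} this means $\dim S/S_{(1)}=j+1$; both conditions fail if $S=0$. Finally, the Hilbert polynomial of $R/(Z:R_{++}^\infty)$ is the constant $\Delta_u^i\Delta_v^jP_R=e_{ij}(R)$, and the last assertion of Lemma \ref{torsionfree} applies.
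\end{proof}

\section{Mixed multiplicities of ideals}

Let $A$, $I$, $J$ be as in the introduction. With indeterminates $t,w$, set
$$B=A[Jt,Iw]=\bigoplus_{u,v\ge0}J^uI^v\,t^uw^v,$$
so that $R(I|J)=B/IB$ and $R(J|I)=B/JB$. For a factor ring $C$ of $A$, let $P[C]$ be the Hilbert polynomial of $R(IC|JC)$, with $P[0]=0$.

\begin{Proposition}\label{key}
Let $i\ge0$ and $a_1,\ldots,a_i\in J$. Put $x_k=a_kt$, $Q=(a_1,\ldots,a_i)$ and $\bar A=A/(Q:J^\infty)$. Suppose that $x_1,\ldots,x_i$ is filter-regular in $R(J|I)$. Then\par
{\rm (i)} the natural surjection $R(I|J)/(x_1,\ldots,x_i)\to R(I\bar A|J\bar A)$ is bijective in degree $(u,v)$ for $u,v\gg0$;\par
{\rm (ii)} $x_1,\ldots,x_i$ is filter-regular in $R(I|J)$.\par
\noindent Consequently $P[\bar A]=\Delta_u^iP[A]$.
\end{Proposition}

\begin{proof}
Let $0\le k\le i$, and let $\wp$ be a relevant prime of $B$ containing $x_1,\ldots,x_k$. Choose $g\in J$ and $f\in I$ with $gt,fw\notin\wp$. The identity $h\cdot gt=g\cdot ht$ for $h\in J$ gives $JB_\wp=gB_\wp$. In the same way $IB_\wp=fB_\wp$. Since $g$ and $gt$ have the same annihilator in $B$, the element $g$ is a non-zerodivisor of $B_\wp$. If $g\in\wp$, then $\wp/JB$ is a relevant prime of $R(J|I)$, and \eqref{local} shows that $g,x_1,\ldots,x_k$ is a regular sequence in $B_\wp$. Permuting it, we obtain:
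\begin{equation}\label{permute}
\text{if $g\in\wp$, then $x_1,\ldots,x_k,g$ is a regular sequence in $B_\wp$.}
\end{equation}

(i) Let $N$ be the kernel of the surjection
$$B/(x_1,\ldots,x_i)\To\bar A[(J\bar A)t,(I\bar A)w].$$
The map in (i) is this surjection tensored over $A$ with $A/I$. By Lemma \ref{difference}(i), it is enough to show that $N_\wp=0$ for every relevant $\wp$. We may assume that $\wp$ contains $x_1,\ldots,x_i$, and we choose $g$ as above.

A homogeneous element of $N$ is the class of some $b=zt^uw^v\in B$ with $z\in Q:J^\infty$. For large $n$ we have $g^nz\in Q$, and also $g^n\in J^uI^v$ because $I$ is $\m$-primary. Hence
$$g^{2n-1}\cdot gt\cdot b=(g^nzt)(g^nt^uw^v)\in(x_1,\ldots,x_i)B.$$
Now $gt$ is a unit of $B_\wp$, and $g$ acts injectively on $B_\wp/(x_1,\ldots,x_i)$, either by \eqref{permute} or because it is a unit. So the class of $b$ vanishes at $\wp$.

(ii) Let $\wp\supseteq IB$ be relevant and $1\le k\le i$. We must show that $x_k$ acts injectively on $B_\wp/(I,x_1,\ldots,x_{k-1})$. This is trivial unless $x_1,\ldots,x_k\in\wp$. In that case choose $f,g$ as above. Some power $g^n$ lies in $I$, so $g\in\wp$ and $f$ divides $g^n$ in $B_\wp$. By \eqref{permute}, the sequence $x_1,\ldots,x_k,f$ is regular in $B_\wp$. Hence so is $f,x_1,\ldots,x_k$, which proves (ii).

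The last assertion follows from (i), (ii) and Lemma \ref{difference}(ii).
\end{proof}

It remains to read off the degree and one coefficient of $P[\bar A]$. The result goes back to [KV, Lemma 2.2], and the argument below is essentially that of [TV, Theorem 1.2].

\begin{Lemma}\label{leading}
Suppose that $0:J=0$, and let $d=\dim A$. Then $d\ge1$, the polynomial $P[A]$ has degree $d-1$, and its coefficient of $v^{d-1}$ is $e(I,A)/(d-1)!$.
\end{Lemma}

\begin{proof}
The ideal $J$ contains a non-zerodivisor, so $0\le\dim A/J^u<d$ for $u\ge1$. For fixed large $u$, the polynomial $P[A](u,\cdot)$ eventually equals $\ell(I^vJ^u/I^{v+1}J^u)$, the Hilbert function of the module $J^u$ with respect to $I$. By (b), its leading term is $e(I,A)v^{d-1}/(d-1)!$.

So we only need $\deg P[A]\le d-1$. Choose positive integers $p,q$ such that the top-degree form of $P[A]$ does not vanish at $(p,q)$, and put $L=J^pI^q$. For large $n$, (c) gives
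$$P[A](pn,qn)=\ell(L^n/IL^n)\le\ell(A/I)\,\ell(L^n/\m L^n)=O(n^{d-1}).$$
The left side has degree $\deg P[A]$ in $n$.
\end{proof}

\begin{Theorem}\label{main}
Suppose that $J$ is not nilpotent, and let $0\le i<d:=\dim A/(0:J^\infty)$. Let $Q$ be generated by $a_1,\ldots,a_i\in J$ whose classes in $J/J^2$ are a filter-regular sequence of $R(J|I)$. Then
$$e_i(I|J)=\begin{cases}e(I,A/(Q:J^\infty))>0&\text{if }\dim A/(Q:J^\infty)=d-i,\\ 0&\text{otherwise.}\end{cases}$$
\end{Theorem}

\begin{proof}
Proposition \ref{key} for the empty sequence gives $P[A]=P[A/(0:J^\infty)]$, which has degree $d-1$ by Lemma \ref{leading}. Put $j=d-1-i$ and $\bar A=A/(Q:J^\infty)$. By Proposition \ref{key} and \eqref{coefficient}, the polynomial $P[\bar A]=\Delta_u^iP[A]$ has degree at most $j$, and its coefficient of $v^j$ is $e_i(I|J)/j!$.

If $\bar A=0$, this coefficient is zero. Otherwise Lemma \ref{leading} applies to $\bar A$, and gives $\dim\bar A=\deg P[\bar A]+1\le j+1$. The coefficient is then zero if $\dim\bar A<j+1$, and it is $e(I,\bar A)/j!>0$ if $\dim\bar A=j+1=d-i$.
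\end{proof}

\noindent{\bf Remark.} Theorem \ref{main} covers the whole range $0\le i<s(J)$ of [Tr, Theorem 3.4]. That range is empty if $J$ is nilpotent. Otherwise put $A_0=A/(0:J^\infty)$ and choose $c$ with $J^c(0:J^\infty)=0$. The kernel of $F(J)\to F(JA_0)$ is killed by the forms of degree $c$, so it has finite length, and $s(J)=s(JA_0)\le d$ by (c). If one also admits $J=A$, only $i=0$ occurs and the statement is the definition of $e(I,A)$. Under Trung's two hypotheses, part (ii) of Proposition \ref{key} is given, and its proof can be skipped.\ms

The hypothesis on $R(J|I)$ cannot be exchanged for the one on $R(I|J)$.\ms

\noindent{\bf Example.} Let $A=K[[x,y]]$ over a field $K$, with $I=\m$, $J=x\m$ and $a_1=x^2$. Then $I^vJ^u=x^u\m^{u+v}$. So $R(I|J)\cong R(\m|\m)$ is a domain, and the nonzero class of $a_1$ is filter-regular in it. We have $P[A]=u+v+1$ and hence $e_1(I|J)=1$. However, $J^2\subseteq(a_1)$, so $A/((a_1):J^\infty)=0$.

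\section*{References}

\noindent [B] P.B. Bhattacharya, The Hilbert function of two ideals, Proc. Cambridge Philos. Soc. 53 (1957), 568--575.\par
\noindent [Bo] R. Bondil, Geometry of superficial elements, Ann. Fac. Sci. Toulouse Math. (6) 14 (2005), 185--200.\par
\noindent [CC] Y. Cid-Ruiz and S.D. Cutkosky, Intersection product formulas and integral dependence, arXiv:2611.06370.\par
\noindent [CPU] Y. Cid-Ruiz, C. Polini and B. Ulrich, Multidegrees, families, and integral dependence, arXiv:2405.07000.\par
\noindent [DMT] L.V. Dinh, N.T. Manh and T.T.H. Thanh, A survey of some results for mixed multiplicities, arXiv:1207.2850.\par
\noindent [DV] L.V. Dinh and D.Q. Viet, On two results of mixed multiplicities, arXiv:0901.0966.\par
\noindent [GG] T. Gaffney and R. Gassler, Segre numbers and hypersurface singularities, J. Algebraic Geom. 8 (1999), 695--736.\par
\noindent [KMV] D. Katz, S. Mandal and J.K. Verma, Hilbert functions of bigraded algebras, in: Commutative Algebra (Trieste, 1992), 291--302, World Scientific, 1994.\par
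\noindent [KV] D. Katz and J.K. Verma, Extended Rees algebras and mixed multiplicities, Math. Z. 202 (1989), 111--128.\par
\noindent [KT] S. Kleiman and A. Thorup, A geometric theory of the Buchsbaum--Rim multiplicity, J. Algebra 167 (1994), 168--231.\par
\noindent [M] H. Matsumura, Commutative ring theory, Cambridge University Press, 1986.\par
\noindent [Te] B. Teissier, Cycles \'evanescents, sections planes et conditions de Whitney, Ast\'erisque 7--8 (1973), 285--362.\par
\noindent [Tr] N.V. Trung, Positivity of mixed multiplicities, Math. Ann. 319 (2001), 33--63; arXiv:math/0211180.\par
\noindent [TV] N.V. Trung and J.K. Verma, Mixed multiplicities of ideals versus mixed volumes of polytopes, Trans. Amer. Math. Soc. 359 (2007), 4711--4727.\par
\noindent [VV] P. Valabrega and G. Valla, Form rings and regular sequences, Nagoya Math. J. 72 (1978), 93--101.\par
\noindent [Vi] D.Q. Viet, Mixed multiplicities of arbitrary ideals in local rings, Comm. Algebra 28 (2000), 3803--3821.\par
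\noindent [W] B.L. van der Waerden, On Hilbert's function, series of composition of ideals and a generalization of the theorem of Bezout, Proc. K. Akad. Wet. Amsterdam 31 (1928), 749--770.\par

\end{document}
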